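# A Quantum Interior Point Method for Linear Optimization with Query Complexity Linear in the Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum interior point methods (QIPMs) for linear optimization read out an $n$-dimensional Newton direction in each of about $\sqrt n$ iterations. The best reported bound for dense problems is therefore $\tilde O(n^{1.5}\kappa\log\frac1\epsilon)$ QRAM queries and $O(n^2\log\frac1\epsilon)$ classical operations, where $\kappa$ measures the conditioning of the Newton systems along the central path. Under the same conditioning hypothesis, we reduce the number of queries to $\tilde O(n\kappa\log\frac1\epsilon)$, with $\tilde O((\mathrm{nnz}(A)+n^{1.5})\log\frac1\epsilon)$ classical operations. Up to logarithms, halving the duality gap thus costs as many queries as reading out one Newton direction. Our method estimates amplified differences of Newton directions in the maximum norm. A decreasing regularization controls the conditioning away from the central path. We also give a variant for degenerate problems that needs no interior starting point.

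## I. Introduction

Let $A\in\mathbb R^{m\times n}$ have full row rank, and let $b\in\mathbb R^m$ and $c\in\mathbb R^n$. We study the linear optimization (LO) problem and its dual,

$$\min\{c^Tx:\ Ax=b,\ x\ge0\},\tag{P}$$

$$\max\{b^Ty:\ A^Ty+s=c,\ s\ge0\}.\tag{D}$$

If both are strictly feasible, each $\mu>0$ determines a unique feasible triple $(x(\mu),y(\mu),s(\mu))$ with $x_is_i=\mu$ for all $i$. These triples form the central path. Short-step interior point methods (IPMs) halve $\mu$ in $O(\sqrt n)$ Newton steps [2].

Classical algorithms share work between these steps [3], [4]. The recent long-step method of Jiang, Kyng and Zöcklein [5] runs in time $n^{\omega+o(1)}\log\frac1\epsilon$, where $\omega$ is the matrix multiplication exponent, and the bound $\omega\le9/4$ has been announced [6]. Restarted first-order methods need only matrix-vector products, and their rate depends on an error-bound constant [7].

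QIPMs, introduced by Kerenidis and Prakash [8], combine a quantum linear system algorithm (QLSA) with tomography. Wu et al. [9] gave a dual barrier QIPM with query complexity proportional to $n^{1.5}$ and classical cost proportional to $n^{2.5}$. Mohammadisiahroudi et al. [1] lowered the classical cost to $n^2$. The later conic method of [10] retains the factor $n^{1.5}$. Apers and Gribling [11] avoid condition numbers, but obtain a speedup only when $n\gg m$.

Euclidean tomography needs about $n$ state preparations [12]. The factor $n^{1.5}$ therefore persists as long as each Newton direction is read out separately. We remove the factor $\sqrt n$ by sharing the readout between iterations.

### A. Contributions

- We give a QIPM that uses $\tilde O(n\kappa\log\frac1\epsilon)$ queries (Theorem 11). This improves on [1] by a factor $\sqrt n$, from the same starting point and with conditioning assumed only on the central path.
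- We show how to follow a slowly changing vector in the maximum norm (Lemma 4). We also solve a linear system with few small singular values without paying for them in every dimension (Lemma 6).
- For every solvable LO problem, we obtain the same complexity with $\kappa$ replaced by an error-bound constant independent of $\epsilon$ (Theorem 12).

Several ingredients come from earlier work. The hyperbolic-cosine potential comes from robust IPMs [13], [3], [4], and monitoring changes over dyadic intervals comes from classical IPM data structures [14]. Lemma 2 adapts Dalzell's augmented system [15] and eigenstate filtering [16]. Sign recovery by interference and maximum-norm tomography appear in [8], [12]. Iterative refinement of quantum solutions and unbiased tomography are studied in [17], [18]. Proximal regularization of IPMs is used in [19], and classical solvers exploit outlying singular values in [20]. The fact that few coordinates change greatly in a long step is also central to [5].

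Section II presents the path-tracking method, and Section III its quantum subroutines. Section IV assembles the full algorithm. Section V gives the total complexity and comparisons, and Section VI concludes.

## II. Path-Tracking Quantum Interior Point Method

Operations on vectors are entrywise, $e$ is the all-ones vector, and $\|\cdot\|$ is the Euclidean or spectral norm. Put $N=m+n$ and

$$z=\begin{pmatrix}x\\y\end{pmatrix},\qquad K=\begin{pmatrix}0&-A^T\\A&0\end{pmatrix},\qquad q=\begin{pmatrix}c\\-b\end{pmatrix}.$$

Vectors in $\mathbb R^n$ are padded with zeros where a vector in $\mathbb R^N$ is expected. The matrix $K$ is skew-symmetric, and the center $z(\mu)$ solves $Kz+q=\mu/x$.

As in [1], we are given $\mu_0$ and a strictly feasible $(y^0,s^0)$ whose dual barrier Newton step satisfies $\|\Delta s/s^0\|\le\frac12$. For a target gap $\epsilon\le n\mu_0$, let $P=\lceil\log_2(2n\mu_0/\epsilon)\rceil$ and $\mu_j=2^{-j}\mu_0$. With $S=\operatorname{diag}(s)$ and a scale $\tau>0$, the Newton matrix of [1] is

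$$M(\mu,\tau)=\begin{pmatrix}\tau S(\mu)^2&A^T\\A&0\end{pmatrix}.$$

It has the same singular values as $K+\operatorname{diag}(\tau s(\mu)^2)$.

**Assumption A.** We know $\sigma>0$ and scales $\tau_0,\dots,\tau_{P-1}$ with $\tau_{j+1}/\tau_j=\Theta(1)$ such that $\sigma_{\min}(M(\mu,\tau_j))\ge\sigma$ for all $\mu\in[\mu_{j+1},\mu_j]$.

We have the entries of $A$ and a block-encoding $U_A$ with normalization $\alpha$, that is, a unitary having $A/\alpha$ as a block. Storing $A$ in QRAM gives $\alpha=\|A\|_F$ [21]. We set

$$\kappa=\alpha/\sigma .$$

Note that $\sigma\le\sigma_{\min}(A)\le\alpha$. Section V-A relates $\kappa$ to the parameter used in [1].

Our basic routine, called a *pass*, works on a regularized problem with barrier parameter $1$. Fix $\rho\in(0,\alpha]$ and an anchor $a\in\mathbb R^N$. Call $z$ a *$(w,g)$-point* if $x>0$ and

$$Kz+q+\rho(z-a)=w/x+g.\tag{1}$$

Call it *$\Delta$-admissible* if, in addition,

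$$w\ge e/2,\qquad\|w-e\|^2\le\Delta,\qquad\|g\|^2\le\rho\Delta .$$

We always have $\frac1{16}\le\Delta=O(n)$.

Starting from such a point $z_0$, a pass deforms $(w,g)$ into $(e,0)$. For $\theta\in[0,1]$, let $w_\theta=(1-\theta)w+\theta e$ and

$$F(z,\theta)=Kz+q+\rho(z-a)-w_\theta/x-(1-\theta)g,$$

$$\Lambda=\big(\rho I+\operatorname{diag}(w_\theta/x^2)\big)^{1/2},\qquad J=K+\Lambda^2,\qquad u=-\Lambda J^{-1}F .$$

Thus $J$ is the Jacobian of $F$, and $u$ is the scaled Newton step. The matrix $W=\Lambda^{-1}J\Lambda^{-1}$ is the identity plus a skew-symmetric matrix. Hence $\|W^{-1}\|\le1$ and $I-2W^{-1}$ is orthogonal. A subscript $t$ denotes evaluation at $(z_t,t/T)$.

> **Algorithm 1: Pass**
>
> **Input:** $\rho$, $a$, $\Delta$ and a $\Delta$-admissible $z_0$.
>
> 1. Set $\lambda=2000\ln(6N)$, $h=1/(50\lambda)$ and $T=\lceil100\sqrt\Delta/h\rceil$.
> 2. For $t=0,\dots,T-1$:
>    - obtain $\tilde u$ with $\|\tilde u-u_t\|_\infty\le h$;
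>    - set $d=h\sinh(\lambda\tilde u)/\|\sinh(\lambda\tilde u)\|$, or $d=0$ if $\tilde u=0$;
>    - set $z_{t+1}=z_t+\Lambda_t^{-1}d$.
> 3. Find $\tilde p$ with $\|J_T\tilde p+F_T\|\le10^{-5}\sqrt\rho$, and return $z'=z_T+\tilde p$.

**Theorem 1.** *Throughout Algorithm 1, $x_t>0$ and*

$$\|u_t\|_\infty\le\tfrac1{2000},\qquad\|u_{t+1}-u_t\|\le1.1h,\qquad\|u_t\|\le111\sqrt\Delta .$$

*For every $\tilde p$ allowed in Step 3, we have $\|x'/x_T-e\|_\infty\le10^{-3}$, and $z'$ is a $(w',g')$-point with*

$$e/2\le w'\le e,\qquad\|w'-e\|^2\le\Delta/100,\qquad\|g'\|\le10^{-5}\sqrt\rho .$$

### A. Proof of Theorem 1

We use induction on $t$, starting from $u_0=0$.

*One step.* Move linearly from $(z_t,t/T)$ to $(z_{t+1},(t+1)/T)$ in unit time, and put $\Gamma=\dot\Lambda\Lambda^{-1}$. Since $\Lambda_{ii}x_i\ge1/\sqrt2$, the vector $x$ stays positive and $|\dot x_i|/x_i\le2|d_i|$. For $i\le n$ this gives $|\Gamma_{ii}|\le|1-w_i|/T+2|d_i|$, and the other entries of $\Gamma$ vanish. Therefore

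$$\|\Gamma\|_F\le3h,\qquad\|\Lambda\dot z-d\|\le(\exp(3h)-1)h\le4h^2 .$$

Differentiating $J\Lambda^{-1}u=-F$ gives

$$\dot u=-\Lambda\dot z+(I-2W^{-1})\Gamma u-\tfrac1TW^{-1}\Lambda^{-1}\big(g-(e-w)/x\big).$$

The middle term has norm at most $3h\|u\|_\infty$. By admissibility, the last has norm at most $(1+\sqrt2)\sqrt\Delta/T\le0.025h$. Thus $\|\dot u+d\|\le h/10$ as long as $\|u\|_\infty\le10^{-3}$. This condition holds during the whole step, because $\frac1{2000}+1.1h<10^{-3}$. Hence

$$\|u_{t+1}-u_t+d\|\le h/10.\tag{2}$$

Both Euclidean bounds follow, since $1.1hT\le111\sqrt\Delta$.

*The potential.* Let $\mathbf s=\sinh(\lambda u_t)$, $\mathbf c=\cosh(\lambda u_t)$ and $\Phi_t=\sum_i\mathbf c_i$. As $\lambda h=1/50$, we have $\|\sinh(\lambda\tilde u)-\mathbf s\|\le0.021\|\mathbf c\|$, and so $\mathbf s^Td\ge h(\|\mathbf s\|-0.042\|\mathbf c\|)$.

For $|\delta|\le1$ we have $\cosh(r+\delta)\le\cosh r+\delta\sinh r+\delta^2\cosh r$. Together with (2), this yields

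$$\Phi_{t+1}-\Phi_t\le-\lambda h\big(0.9\|\mathbf s\|-0.1\|\mathbf c\|\big)\le-\lambda h\big(0.8\,\Phi_t/\sqrt N-0.9\sqrt N\big).$$

The second inequality uses $\|\mathbf s\|\ge\|\mathbf c\|-\sqrt N$ and $\|\mathbf c\|\ge\Phi_t/\sqrt N$. The right side is negative if $\Phi_t\ge2N$, and it never exceeds $N$. Since $\Phi_0=N$, we get $\Phi_{t+1}\le3N$. Hence $\|u_{t+1}\|_\infty\le\ln(6N)/\lambda=\frac1{2000}$.

*The output.* Put $g'=J_T\tilde p+F_T$ and $v=\tilde p_x/x_T$. Then $x'=x_T(e+v)$ and

$$Kz'+q+\rho(z'-a)=(e-v)/x_T+g'=(e-v^2)/x'+g'.\tag{3}$$

Moreover, $\|\Lambda_T\tilde p-u_T\|\le\|\Lambda_T^{-1}g'\|\le10^{-5}$ and $|v_i|\le|(\Lambda_T\tilde p)_i|$. So $\|v\|_\infty\le5.1\cdot10^{-4}$ and $\|v\|\le112\sqrt\Delta$. The claims follow with $w'=e-v^2$. ∎

## III. Quantum Subroutines

A *query* is a use of $U_A$, or a QRAM access to a stored vector, possibly controlled or inverted. Storing a vector takes $\tilde O(N)$ operations. It can then be block-encoded as a column, normalized by its Euclidean norm, or as a diagonal matrix, normalized by its maximum norm. Classical arithmetic has unit cost. Our gate counts exceed our query counts only by polylogarithmic factors.

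The notation $\tilde O$ hides factors polylogarithmic in $n$, $\kappa$, the number of subroutine calls and the inverse failure probability. All guarantees hold with high probability and are combined by a union bound.

A circuit *prepares* $\psi\in\mathbb R^N$, where $\|\psi\|\le1$, if the component of its output with all ancillas zero is $\psi$. Besides sums and products of block-encodings, we use two consequences of quantum singular value transformation [21], [16].

- **Projection.** If $G$ is block-encoded with normalization $\beta$ and its nonzero singular values are at least $1$, then $\tilde O(\beta)$ uses block-encode the projector onto $\ker G$ with normalization $1$.
- **Amplification.** If a circuit prepares $\psi$ and $\|\psi\|\le\gamma\le\frac12$ for a known $\gamma$, then $\tilde O(1/\gamma)$ uses prepare $\psi/(2\gamma)$.

Both costs are logarithmic in the inverse error. We choose errors inverse polynomial in the total cost, so that all measurement outcomes are close in total variation to the ideal ones, and we analyze the ideal circuits.

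For $V>0$, define $\varphi_V(v)=v/(1+r)$, where $r=\|v\|^2/V^2$. Its Jacobian is symmetric with eigenvalues $1/(1+r)$ and $(1-r)/(1+r)^2$, so $\varphi_V$ is $1$-Lipschitz.

**Lemma 2.** *Suppose $Bv=f$, $\|B^{-1}\|\le1$, and $G=[B,\,-f/V]$ is block-encoded with normalization $\beta$. Then $\tilde O(\beta)$ uses prepare $\varphi_V(v)/V$.*

*Proof.* We have $GG^T\succeq BB^T\succeq I$, and $\ker G$ is spanned by $(v,V)$. Projecting the last unit vector onto $\ker G$ gives $V(v,V)/(\|v\|^2+V^2)$. Keep the first $N$ coordinates. ∎

**Lemma 3.** *From $k$ uses of a circuit preparing $\psi$ and $\tilde O(N+k)$ classical operations, one obtains $\hat\psi$ with $\|\hat\psi\|_\infty\le1$ such that*

1. *$\|\hat\psi-\psi\|_\infty=\tilde O(k^{-1/2})$ with high probability;*
2. *$\mathbb E\|B(\hat\psi-\psi)\|^2\le2\|B\|_F^2/k$ for every fixed matrix $B$.*

*Proof.* Pad $N$ to a power of two. Let $H$ be the orthogonal Walsh–Hadamard matrix, and draw a random diagonal sign matrix $\Sigma$. Let $f_i\in\{\pm1\}^N$ be the $i$th column of $\sqrt N\Sigma H$.

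Controlled on a qubit in state $|+\rangle$, prepare either the uniform state or $H\Sigma\psi$. Apply a Hadamard gate to the control and measure everything. Control value $\iota$, index $i$ and zero ancillas occur with probability $(1+(-1)^\iota f_i^T\psi)^2/(4N)$. Set $X=(-1)^\iota f_i$ in that case, and $X=0$ otherwise. Given $\Sigma$,

$$\mathbb EX=\frac1N\sum_if_if_i^T\psi=\psi,\qquad\mathbb E\|BX\|^2=\frac1{2N}\sum_i\big(1+(f_i^T\psi)^2\big)\|Bf_i\|^2 .$$

Let $\hat\psi$ be the mean of $k$ samples, computed with one fast Hadamard transform. Hoeffding's inequality gives the first claim. Over the choice of $\Sigma$, each $f_i$ is a uniform sign vector, so $\mathbb E(f_i^T\psi)^2(f_i^Tr)^2\le3\|r\|^2$ for each row $r$ of $B$. This gives the second claim. ∎

The next lemma is the source of the $\sqrt n$ saving.

**Lemma 4.** *Let $v_0=0,v_1,\dots,v_T$ satisfy $\|v_t-v_{t-1}\|\le1$, and let $V\ge T$. At time $t$ we receive a circuit preparing $v_t/V$, which may depend on our earlier outputs. For $\eta\in(0,1)$, we can output at each time a vector $\tilde v_t$ with $\|\tilde v_t-v_t\|_\infty\le\eta$. In total this takes $\tilde O(TV/\eta^2)$ circuit uses and $\tilde O(NT+T^2/\eta^2)$ classical operations.*

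*Proof.* Set $\tilde v_0=0$. At time $t$, let $k$ be the largest power of two dividing $t$. A linear combination of two circuits prepares $(v_t-v_{t-k})/(2V)$, whose norm is at most $k/(2V)$. Amplification then prepares $(v_t-v_{t-k})/(2k)$ with $\tilde O(V/k)$ uses.

By Lemma 3, $\tilde O(k^2/\eta^2)$ samples estimate $v_t-v_{t-k}$ to within $\eta/(1+\log_2T)$ in the maximum norm. Add this estimate to $\tilde v_{t-k}$ to obtain $\tilde v_t$. Each output is a sum of at most $1+\log_2T$ estimates, so its error is at most $\eta$. Every estimate uses fresh samples, so its guarantee holds conditionally on the past.

Each $k$ occurs at most $T/k$ times and costs $\tilde O(kV/\eta^2)$ uses each time. Summing over the $O(\log T)$ values of $k$ proves the bounds. ∎

**Theorem 5.** *Step 2 of Algorithm 1 can be implemented with $\tilde O(\Delta\alpha/\rho)$ queries and $\tilde O(\mathrm{nnz}(A)+n^{1.5})$ classical operations.*

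*Proof.* Put $V=T/\sqrt h$, and compute $Kz_0$ once. We have $W_tu_t=f_t$ with $f_t=-\Lambda_t^{-1}F_t$, and $W_t$ has a block-encoding with normalization $2\alpha/\rho$. Write

$$f_t/V=-\Lambda_t^{-1}K(z_t-z_0)/V+r_t .$$

The vector $r_t$ can be computed from $Kz_0$ in $O(N)$ operations. Since $\|z_t-z_0\|\le V/\sqrt\rho$, the first term has a block-encoding with normalization $\alpha/\rho$. Also $\|f_t\|/V\le2\alpha/\rho$, so $\|r_t\|\le3\alpha/\rho$.

Lemma 2 therefore prepares $\varphi_V(u_t)/V$ with $\tilde O(\alpha/\rho)$ queries. Provided the earlier estimates succeeded, Theorem 1 shows that the vectors $v_t=\varphi_V(u_t)$ move by at most $1$ per step and that $\|v_t-u_t\|_\infty\le h/2$. Apply Lemma 4 with $\eta=h/2$, noting that $T,V=\tilde O(\sqrt\Delta)$ and $1/h=O(\log N)$. ∎

Step 3 needs a full solution vector. Direct tomography would cost $\tilde O(N\alpha/\rho)$ queries, which is too much when $\rho$ is small.

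**Lemma 6.** *Let $J=K+E$ with $E\succeq0$ diagonal, and let $\rho,\bar\sigma\in(0,\alpha]$. Suppose that $\sigma_{\min}(J)\ge\rho$ and that at most $d\le N$ singular values of $J$ are below $\bar\sigma$. Given $f$, $V\ge\|J^{-1}f\|$ and $\delta>0$, one can find $\tilde p$ with $\|J\tilde p-f\|\le\delta$ in $O(\log(2+\alpha V/\delta))$ rounds. Each round takes $\tilde O(\mathrm{nnz}(A)+N)$ classical operations and*

$$\tilde O\big(N\alpha/\bar\sigma+(d+1)\alpha/\rho\big)\ \text{ queries.}$$

*Proof.* Let $p=J^{-1}f$. Each round will approximate $p$ to within $V/2$. We then compute the residual classically and repeat with $V/2$ in place of $V$.

At the end, we replace the approximation $p'$ by $\tilde p=p'+(E+\alpha I)^{-1}(f-Jp')$. Its residual is

$$J(E+\alpha I)^{-1}(\alpha I-K)(p'-p),$$

which has norm at most $4\alpha\|p'-p\|$. This gives the number of rounds.

Within a round, it suffices to reach error $V/6$ with probability $2/3$. Indeed, among logarithmically many independent candidates, we may select one that lies within $V/3$ of a majority.

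*Sampling.* The matrix $\hat J=(3\alpha/\rho)(E+\alpha I)^{-1}J$ has a block-encoding with normalization $6\alpha/\rho$, and

$$\|\hat J^{-1}\|=\frac{\rho}{3\alpha}\|I+J^{-1}(\alpha I-K)\|\le1 .$$

The vector $\hat Jp$ is computable from $f$ and has norm at most $6\alpha V/\rho$. So Lemma 2 prepares $\varphi_{10V}(p)/(10V)$ with $\tilde O(\alpha/\rho)$ queries, and $\|\varphi_{10V}(p)-p\|\le V/100$.

Fix any $B$ with $\|B\|\le1$. By Lemma 3 and Markov's inequality, $O(1+\|B\|_F^2)$ samples give $\hat p$ with $\|\hat p\|=O(V\sqrt N)$ and

$$\|B(\hat p-p)\|\le V/10\quad\text{with probability at least }3/4.\tag{4}$$

Taking $B=I$ gives a *basic solver* with $\tilde O(N\alpha/\rho)$ queries per round.

*Filtering.* Let $Z=\bar\sigma(J+\bar\sigma I)^{-1}$ and $\ell=\lceil\log_2N\rceil$. Since $z^TJz\ge0$,

$$\|(J+\bar\sigma I)z\|^2\ge\|Jz\|^2+\bar\sigma^2\|z\|^2.\tag{5}$$

Hence $\|Z\|\le1$, and $Z=Z_1+Z_2$ with $\operatorname{rank}Z_1\le d$ and $\|Z_2\|\le2^{-1/2}$. The matrix $Z^\ell-Z_2^\ell$ has rank at most $\ell d$. Thus all but $\ell d$ singular values of $Z^\ell$ are at most $2^{-\ell/2}$, and $\|Z^\ell\|_F^2\le\ell d+1$.

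Obtain $\hat p$ from (4) with $B=Z^\ell$, at a cost of $\tilde O((d+1)\alpha/\rho)$ queries. Starting from $\hat p$, apply $\ell$ times the map

$$p'\mapsto(J+\bar\sigma I)^{-1}(f+\bar\sigma p').$$

This map fixes $p$ and multiplies the error by $Z$. Evaluate it each time to accuracy $V/(20\ell)$ with the basic solver for $J+\bar\sigma I$, which takes $\tilde O(N\alpha/\bar\sigma)$ queries. The final error is at most $V/10+V/20<V/6$. ∎

## IV. Proposed Regularized QIPM

The iterates of a pass can be far from the central path, where Assumption A gives no information. We therefore run a sequence of passes in which $\rho$ and $\Delta$ are halved together. The tracking cost $\Delta\alpha/\rho$ then stays constant. We will show that only $\Delta$ singular values can be small at the end of a pass, so that Lemma 6 has the same cost.

**Lemma 7.** *Let $E\succeq0$ be diagonal, and let $J=K+E$ satisfy $\sigma_{\min}(J)\ge\bar\sigma>0$.*

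1. *$\|E^{1/2}J^{-1}\|$ and $\|J^{-1}E^{1/2}\|$ are at most $\bar\sigma^{-1/2}$, and $\|E^{1/2}J^{-1}E^{1/2}\|\le1$.*
2. *If $E'$ is diagonal and $E/C\preceq E'\preceq CE$ with $C\ge1$, then $\sigma_{\min}(K+E')\ge\bar\sigma/C$.*

*Proof.* Part 1 follows from $\|E^{1/2}z\|^2=z^TJz=z^TJ^Tz$ and the Cauchy–Schwarz inequality.

For part 2, let $(K+E')z=f$ and $\gamma=\sqrt C-1/\sqrt C$. Then $Jz=f+E^{1/2}v$ for some $v$ with $\|v\|^2\le\gamma^2z^TE'z\le\gamma^2\|z\|\|f\|$. By part 1,

$$\bar\sigma\|z\|\le\|f\|+\gamma\sqrt{\bar\sigma\|z\|\|f\|}.$$

Solving this quadratic inequality gives $\bar\sigma\|z\|\le C\|f\|$. ∎

For positive vectors $x$ and $x^*$, put $r=x^*/x$, $D_i=r_i+1/r_i-2$ and $D(x,x^*)=\sum_iD_i$.

**Lemma 8.** *Let $z^*=z(1)$, and let $z$ satisfy (1) with $x>0$, $\rho\ge0$ and $\|w-e\|_\infty\le\frac12$. Then*

$$\tfrac34D(x,x^*)+\rho\|z-a\|^2\le\rho\|z^*-a\|^2+2\|w-e\|^2+\|g\|^2/\rho .$$

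*If $\rho=0$, we require $g=0$ and omit the last term.*

*Proof.* Put $\xi=w-e$. Subtract $Kz^*+q=1/x^*$ from (1) and take the inner product with $z-z^*$:

$$D(x,x^*)+\rho\langle z-a,z-z^*\rangle=\sum_i\xi_i(1-r_i)+\langle g,z-z^*\rangle .$$

Since $(1-r_i)^2=r_iD_i$ and $r_i\le2+D_i$,

$$|\xi_i(1-r_i)|\le\tfrac12D_i+\tfrac12\xi_i^2r_i\le\tfrac58D_i+\xi_i^2 .$$

To finish, use $2\langle z-a,z-z^*\rangle=\|z-a\|^2+\|z-z^*\|^2-\|z^*-a\|^2$ and $2\langle g,z-z^*\rangle\le\|g\|^2/\rho+\rho\|z-z^*\|^2$. ∎

Now consider the exact Newton step for $Kz+q=\mu/x$ at a point $z$ with $x>0$. Its matrix is $J=K+E$ with $E=\operatorname{diag}(\mu/x^2)$. Denote the resulting point by $z^+$, and write $x^+=x(e+v)$. As in (3),

$$Kz^++q=\mu(e-v)/x=\mu(e-v^2)/x^+.\tag{6}$$

Call $z$ *$\mu$-close* if $\|v\|\le\frac12$. The point $(\mu_0/s^0,y^0)$ is $\mu_0$-close, because there $v=-\Delta s/s^0$.

**Lemma 9.** *If $D(x,x(\mu))\le\frac1{16}$, then $z$ is $\mu$-close. If $z$ is $\mu$-close, then*

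$$\tfrac49e\le x/x(\mu)\le3e,\qquad\|z^+-z(\mu)\|\le\tfrac43\sqrt{n\mu\|J^{-1}\|}.$$

*Proof.* Let $r=x(\mu)/x$ and $\mathbf d=r+1/r-2e$. Subtracting the central path equation from (6) gives

$$z^+-z(\mu)=-\sqrt\mu\,J^{-1}E^{1/2}\mathbf d,\qquad v=(r-e)-E^{1/2}J^{-1}E^{1/2}\mathbf d.\tag{7}$$

If $D\le\frac1{16}$, then $r\le2e$, and Lemma 7 gives $\|v\|\le\sqrt{2D}+D<\frac12$.

Now let $\|v\|\le\frac12$. Apply Lemma 8 with $\rho=0$ to (6), rescaled to $\mu=1$. It gives $D(x^+,x(\mu))\le\frac16$, so the entries of $x^+/x(\mu)$ lie in $[\frac23,\frac32]$. The bounds on $x/x(\mu)$ follow. They imply $\|\mathbf d\|\le\frac43\sqrt n$, and (7) and Lemma 7 complete the proof. ∎

In phase $j$ we multiply $y,s,c$ by $\sqrt{\tau_j}$ and divide $x,b$ by $\mu_{j+1}\sqrt{\tau_j}$. This preserves $A$ and closeness, and the barrier parameter now runs from $2$ to $1$. Assumption A becomes

$$\sigma_{\min}\big(K+\operatorname{diag}(\mu^2/x(\mu)^2)\big)\ge\sigma\qquad(1\le\mu\le2).\tag{8}$$

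> **Algorithm 2: Regularized QIPM**
>
> Set $z=(\mu_0/s^0,y^0)$. For $j=0,\dots,P-1$:
>
> 1. Rescale to the variables of phase $j$.
> 2. Take a Newton step from $z$ for $\mu=2$, with residual at most $10^{-3}\sqrt\sigma$. Set both $z$ and $a$ to the result.
> 3. For $k=0,1,\dots$, replace $z$ by the output of Algorithm 1 with $\rho=2^{-k}\sigma$ and $\Delta=400n\,2^{-k}$. Stop after the first pass with $\Delta\le\frac18$.
>
> Finally, take one accurate Newton step for $\mu=1$, set $s=c-A^Ty$, and undo the scaling.

**Theorem 10.** *Let $R=10\sqrt{n/\sigma}$ and $z^*=z(1)$. If a phase starts at a $2$-close point, it ends at a point with $D(x,x^*)\le\frac1{16}$ and $\|z-z^*\|\le3R$. Step 3 takes $\tilde O(n\kappa)$ queries and $\tilde O(\mathrm{nnz}(A)+n^{1.5})$ classical operations.*

*Proof.* *The anchor.* On the central path, $(K+E)\,dz/d\mu=E^{1/2}e/\sqrt\mu$ with $E=\operatorname{diag}(\mu/x(\mu)^2)$. By (8) and Lemma 7, $\sigma_{\min}(K+E)\ge\sigma/2$, and hence $\|z(2)-z^*\|\le\sqrt{2n/\sigma}$.

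By Lemma 9, the diagonal $2/x^2$ in Step 2 is within a factor $18$ of $4/x(2)^2$. The Newton matrix in that step therefore has least singular value at least $\sigma/18$, and $\|z^+-z(2)\|\le8\sqrt{n/\sigma}$. The permitted residual changes $z^+$ by at most $0.018/\sqrt\sigma$ and $v$ by at most $0.003$.

Thus $\|a-z^*\|\le R$. Moreover, $a$ is a $(w,g)$-point with $e\le w\le2e$ and $\|g\|\le10^{-3}\sqrt\sigma$, so it is admissible for the first pass.

*The passes.* Every pass has $\Delta=4\rho R^2>\frac1{16}$. By Theorem 1 and Lemma 8, its output $z'$ satisfies

$$\tfrac34D(x',x^*)+\rho\|z'-a\|^2\le\tfrac\Delta4+\tfrac{2\Delta}{100}+\tfrac{\Delta}{100}=0.28\Delta.\tag{9}$$

When $\rho$ is halved, $z'$ becomes a $(w',g'')$-point with $g''=g'-\frac\rho2(z'-a)$. By (9), $\|g''\|\le\frac12\sqrt{\rho\Delta}$, so $z'$ is admissible for the parameters $(\rho/2,\Delta/2)$. In the last pass, (9) gives $D(x',x^*)\le\Delta/2\le\frac1{16}$ and $\|z'-a\|\le2R$.

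*The cost.* By Theorem 5, the loop of each pass takes $\tilde O(\Delta\alpha/\rho)=\tilde O(n\kappa)$ queries. It remains to solve the system with matrix $J_T=K+\rho I+\operatorname{diag}(1/x_T^2)$.

Theorem 1 covers the exact solution of this system, so (9) holds for the corresponding point $z'$. Since $D(x',x^*)\le\Delta/2$, at most $\Delta$ indices have $x'_i/x^*_i\notin[\frac12,2]$. At every other index, $1/x_{T,i}^2$ is within a factor $5$ of $1/(x_i^*)^2$.

At the exceptional indices, replace $1/x_{T,i}^2$ by $1/(x_i^*)^2$. By (8) and Lemma 7, the modified matrix has least singular value at least $\sigma/5$; the term $\rho I$ cannot lower it, as in (5). The modification has rank at most $\Delta$, so at most $\Delta$ singular values of $J_T$ are below $\sigma/5$.

Apply Lemma 6 with $\bar\sigma=\sigma/5$, $d=\min\{N,\lfloor\Delta\rfloor\}$ and $V=111\sqrt{\Delta/\rho}$. It does not need to know the exceptional indices. It takes $O(\log(2n\kappa))$ rounds of $\tilde O(n\kappa)$ queries each. There are $O(\log N)$ passes, which proves the bounds. ∎

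## V. Total Complexity

Let $\chi=\sqrt{\sigma/\tau_0}/\min_is_i^0$ and $\mathcal L=P+\log(2+\chi)$. In the setting of [1], the input length is $L$, the accuracy is $2^{-O(L)}$, and the starting data have magnitude $2^{\pm O(L)}$. Then $\mathcal L=O(L)$.

**Theorem 11.** *Under Assumption A, with high probability Algorithm 2 returns a strictly feasible dual solution $(y,s)$ and a vector $x>0$ with the following property. There is a primal feasible $x^+$ such that $(x^+)^Ts\le\epsilon$ and $\|x/x^+-e\|_\infty\le2^{-P}$. The algorithm uses*

$$\tilde O(n\kappa\mathcal L)\ \text{ queries}\qquad\text{and}\qquad\tilde O\big((\mathrm{nnz}(A)+n^{1.5})\mathcal L\big)\ \text{ classical operations.}$$

*Proof.* By Theorem 10 and Lemma 9, every phase starts at a $2$-close point, and Step 3 has the stated total cost. The remaining Newton matrices have least singular value at least $\sigma/18$. Each round of Lemma 6 on them, with $d=0$, costs $\tilde O(n\kappa)$ queries. It remains to count these rounds.

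*Later phases.* Consecutive scalings differ by constant factors. By Theorem 10 and Lemma 9, the step in Step 2 therefore has norm $O(R)$, and $O(\log(2n\kappa))$ rounds suffice.

*The first phase.* The exact step $p$ satisfies $\|p_x\|\le\|x\|_\infty/2=\chi/\sqrt\sigma$. Dual feasibility gives $J(0,p_y)=-\sqrt2E^{1/2}v$, so $\|p_y\|\le3/\sqrt\sigma$ by Lemma 7. This adds $O(\log(2+\chi))$ rounds once.

*The final step.* This step has norm $O(R)$, and its matrix has least singular value at least $\sigma/4$. By (6), the exact Newton point is strictly feasible, with gap at most $n\mu_P\le\epsilon/2$ in the original scale.

Let $\bar x$ be the primal point at which the step is taken. A residual $g$ changes $v$ to some $\tilde v$ with $\|\tilde v-v\|\le2\|g\|/\sqrt\sigma$, and it yields $s=(e-\tilde v)/\bar x+g_x$. We require

$$\|g\|\le\tfrac1{10}2^{-P}\min\{\sqrt\sigma,\,1/\|\bar x\|_\infty\}.$$

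Then $x$ and $s$ are entrywise within a factor $1\pm2^{-P}$ of their exact values, which proves the output guarantee.

In the original scale, $(x(\mu)-x(\mu_0))^T(s(\mu)-s(\mu_0))=0$. This implies $x(\mu)\le2n\,x(\mu_0)$ for $\mu\le\mu_0$. Hence $\sqrt\sigma\|\bar x\|_\infty\le n\chi2^{O(P)}$ in the last scaling, and the final step takes $O(\mathcal L+\log(n\kappa))$ rounds. ∎

### A. Comparison with earlier bounds

Assumption A is the premise on which the bound of [1] rests. The slacks of its short-step iterates are within constant factors of the central slacks. Its iterative refinement shifts the problem and multiplies $S$ by a constant in each round. By Lemma 7, we may therefore take $\sigma$, up to a constant, to be the least singular value among the Newton matrices inverted in [1].

Inverting $M$ from a block-encoding with normalization $\alpha_M$ costs about $\alpha_M/\sigma$ queries, and such a block-encoding contains one of $A$. So $\kappa$ is at most a constant times the cost of one inversion in [1]. That cost is taken there to be $\tilde O(\kappa_0)$, where $\kappa_0$ is the initial condition number. Whenever this holds, Theorem 11 gives

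$$\tilde O(nL\kappa_0)\quad\text{queries in place of}\quad\tilde O(n^{1.5}L\kappa_0).$$

We write $\kappa$ rather than $\kappa_0$ for two reasons. First, scaling a matrix does not change $\alpha/\sigma$, so the normalization cannot be scaled away. Second, the initial condition number need not control the later ones. For example, take

$$A=\begin{pmatrix}1&1&0&0\\0&0&1&-1\end{pmatrix},\qquad b=(2,0)^T,\qquad c=e .$$

Here $s(\mu)=(\mu,\mu,1,1)$. Testing $M$ on $(1,-1,0,0,0,0)$ and $(0,0,-1/\tau,1/\tau,0,1)$ gives

$$\sigma_{\min}(M(\mu,\tau))\le\min\{\tau\mu^2,\,2/\tau\}\le\sqrt2\,\mu\qquad\text{for every }\tau .$$

In contrast, if the problem has a primal and dual nondegenerate optimal basis, then $M(\mu,1)$ has an invertible limit as $\mu\to0$. In that case $\kappa$ is independent of $\epsilon$.

**Table I.** Reported bounds for dense problems with $m=\Theta(n)$. The parameters $\kappa_{\rm NES}$ and $\kappa_A$ are condition numbers of the normal equations and of $A$.

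| Algorithm | Quantum queries | Classical operations |
|---|---|---|
| Long-step IPM [5] | none | $n^{\omega+o(1)}L$ |
| Dual barrier QIPM [9] | $\tilde O(n^{1.5}\kappa_{\rm NES}L)$ | $O(n^{2.5}L)$ |
| Conic QIPM [10], accuracy factors omitted | $\tilde O(n^{1.5}\kappa_A^2)$ | $\tilde O(n^{2.5})$ |
| Almost-exact QIPM [1] | $\tilde O(n^{1.5}\kappa L)$ | $O(n^2L)$ |
| **Theorem 11** | $\tilde O(n\kappa L)$ | $\tilde O(n^2L)$ |

Our total cost for dense problems is $\tilde O((n^2+n\kappa)L)$. This is $\tilde O(n^2L)$ for $\kappa\le n$, whereas the bound of [1] requires $\kappa\le\sqrt n$. The difference matters, because $\alpha=\|A\|_F$ forces $\kappa\ge\sqrt m$. The range in which the quantum bound beats $n^{9/4}L$ grows from $\kappa\ll n^{3/4}$ to $\kappa\ll n^{5/4}$. Our classical term carries polylogarithmic factors that the one in [1] does not.

### B. Degenerate problems

Let $Z^*\ne\emptyset$ be the set of primal-dual optimal pairs $(x,y)$. Suppose we know a point within distance $R_0$ of $Z^*$. Let $\sigma_*\in(0,\alpha]$ be such that

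$$\operatorname{dist}(z,Z^*)\le\|g\|/\sigma_*\tag{10}$$

whenever $\operatorname{dist}(z,Z^*)\le R_0$ and $Kz+q=s+g$ with $x,s\ge0$ and $x^Ts=0$.

Such a constant always exists. Robinson's theorem that polyhedral multifunctions are locally upper Lipschitz [22] gives (10) for small $\|g\|$, and the bound $R_0$ covers all other $g$.

**Theorem 12.** *Given $\sigma_*$ and $\epsilon\le R_0/2$, one can find a point within distance $\epsilon$ of $Z^*$ with high probability, using $\tilde O(n(\alpha/\sigma_*)\log(R_0/\epsilon))$ queries and $\tilde O((\mathrm{nnz}(A)+n^{1.5})\log(R_0/\epsilon))$ classical operations. Neither Assumption A nor strict feasibility is needed.*

*Proof.* It suffices to halve a bound $R\le R_0$ on the distance from a point $a$ to its nearest optimum $z^*$.

For $\rho>0$, let $\hat z$ be the proximal point, defined by $K\hat z+q+\rho(\hat z-a)=\hat s$ with $\hat x,\hat s\ge0$ and $\hat x^T\hat s=0$. Monotonicity gives $\langle a-\hat z,\hat z-z^*\rangle\ge0$. So $\hat z$ is within $R$ of both $a$ and $z^*$, and (10) gives $\operatorname{dist}(\hat z,Z^*)\le\rho R/\sigma_*$.

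Run passes with anchor $a$, $\Delta=500n$, $\rho=\alpha,\alpha/2,\dots$, and barrier parameter $\mu=\rho R^2/(100n)$. Dividing $z,a,q$ by $\sqrt\mu$ reduces each pass to the setting of Section II. In the original variables, a point satisfying

$$Kz+q+\rho(z-a)=\mu w/x+g$$

is admissible if $e\le w\le2e$ and $\|g\|\le2.1\rho R$.

*The first pass.* Take $y=a_y$, and let $x>0$ solve the scalar equations $c-A^Ta_y+\alpha(x-a_x)=\mu/x$. Then $x$ is within $\sqrt{n\mu/\alpha}=R/10$ of the positive part of $a_x-(c-A^Ta_y)/\alpha$. That vector is within $2R$ of $(x^*-s^*/\alpha)_+=x^*$. Thus $w=e$ and $\|g\|=\|A(x-x^*)\|\le2.1\alpha R$.

*Later passes.* By Theorem 1, the output of a pass satisfies

$$\rho\|z'-\hat z\|^2\le n\mu+\|g'\|\|z'-\hat z\|,\qquad\|g'\|\le10^{-5}\sqrt{\mu\rho}.$$

Hence $\|z'-\hat z\|\le R/9$. Halving $\rho$ and $\mu$ doubles $w'$ and adds at most $\frac\rho2\cdot\frac{10}9R$ to the norm of the residual. So $z'$ is admissible for the next pass.

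Stop after the first pass with $\rho\le\sigma_*/4$. Its output is within $R/4+R/9<R/2$ of $Z^*$. By Theorem 5 and the basic solver of Lemma 6, each pass costs $\tilde O(n\alpha/\rho)$ queries. ∎

### C. A lower bound for block-encoding access

The product $n\kappa$ is necessary when $A$ is available only through $U_A$. The following bound does not cover algorithms that also read $A$ classically, as ours and that of [1] do.

**Proposition 13.** *For every even $n$ and every $\theta\in(0,\frac12]$, there is a family of problems with $\alpha=1$ and $\kappa=\Theta(1/\theta)$ for which finding the primal optimum to within $\frac12$ in the maximum norm requires $\Omega(n\kappa)$ uses of $U_A$, if $A$ is not otherwise accessible.*

*Proof.* Let $m=n/2$ and $\pi\in\{\pm1\}^m$. Minimize $e^Tx$ subject to $x\ge0$ and

$$\theta(1+\pi_i/2)x_{2i-1}+\theta(1-\pi_i/2)x_{2i}=2\theta\qquad(i\le m).$$

The point $x=s=e$, $y=0$ is central for every $\pi$. For $\mu\le1$, each $3\times3$ block of $M(\mu,\theta)/\theta$ has bounded entries and determinant of absolute value at least $1$. Hence $\kappa=\Theta(1/\theta)$. Each optimal pair $(x_{2i-1},x_{2i})$ is $(\frac43,0)$ or $(0,\frac43)$, so the output determines $\pi$.

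Let $U_A$ be the direct sum of the standard unitary dilations of the rows. Flipping $\pi_i$ changes only block $i$, by $O(\theta)$ in norm. Following the adversary method [23], let $\psi_\pi$ be the algorithm's state, let $\pi^i$ be $\pi$ with bit $i$ flipped, and consider $\sum_{\pi,i}|\langle\psi_\pi,\psi_{\pi^i}\rangle|$.

This sum starts at $m2^m$, and success probability $2/3$ forces it down to at most $\frac{2\sqrt2}3m2^m$. If $\Pi_i$ projects onto block $i$, one query changes the sum by at most

$$O(\theta)\sum_{\pi,i}\|\Pi_i\psi_\pi\|\,\|\Pi_i\psi_{\pi^i}\|=O(\theta2^m).$$

So $\Omega(m/\theta)$ queries are needed. ∎

## VI. Conclusion

We have reduced the query complexity of QIPMs for LO from $\tilde O(n^{1.5}\kappa L)$ to $\tilde O(n\kappa L)$, while keeping the classical cost at $\tilde O(n^2L)$. The saving comes from sharing tomography between iterations. Halving the regularization together with the length of each pass makes this possible with conditioning assumed only on the central path.

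The method needs QRAM and a known conditioning bound, and we have not optimized its constants or logarithmic factors. For large $\kappa$, the classical algorithm of [5] remains faster. Two questions are left open: whether Proposition 13 extends to algorithms that may also compute a few exact matrix-vector products, and whether the shared readout extends to second-order cone and semidefinite optimization.
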